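\documentclass{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\h}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\x}{\underline{x}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Pos}{\operatorname{Pos}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Amenability and the moment problem]{Amenability and the moment problem for operator polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the real line, and on a compact real algebraic set, every functional that is non-negative on
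squares comes from a measure. We decide when this is true on the non-compact real algebraic sets
that arise from a compact algebraic graph by replacing each edge with a line. For operator
polynomials it is true exactly when the graph is a hyperfinite, i.e.\ amenable, forest. For scalar
polynomials, and for matrix polynomials of any size, it is true exactly when every set of edges
can be approximated in measure by cuts. The same criteria govern the moment problem on certain
smooth domains given by one inequality. We also prove that positivity can replace complete
positivity in the operator version of Haviland's theorem if and only if scalar representing
measures are unique, and we answer a question of Cimpri\v c and Zalar in the negative.
\end{abstract}

\subjclass[2020]{44A60, 47A57, 14P10, 37A20}
\maketitle

\section{Introduction}

Let $M$ be a quadratic module in $\RR[\x]=\RR[x_1,\ldots,x_d]$ and let $K_M\subseteq\RR^d$ be the
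set where all its elements are non-negative. We say that $M$ has the \textit{moment property} if
every linear functional that is non-negative on $M$ is integration against a positive Borel
measure on $K_M$. (This is often called the strong moment property.) A real algebraic set $X$ with
vanishing ideal $I(X)$ has the moment property if $\sum\RR[\x]^2+I(X)$ has it. For $X=\RR$ this is
Hamburger's theorem. The basic existence question of the theory is which finitely generated
preorderings have the moment property. The main positive result is the following, see
\cite{S91,S03}.

\begin{theorem}[Schm\"udgen, 1991 and 2003]\label{sch}
Let $T$ be a finitely generated preordering.
\begin{enumerate}
\item If $K_T$ is compact, then $T$ is archimedean and has the moment property.
\item If the polynomials $h_1,\ldots,h_k$ are bounded on $K_T$, then $T$ has the moment property
iff $T+(h_1-\lambda_1,\ldots,h_k-\lambda_k)$ has it for every $\lambda\in\RR^k$.
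\end{enumerate}
\end{theorem}

The main negative result concerns \textit{stable} preorderings, in which elements of bounded degree
have representations with terms of bounded degree, see \cite{PS,Sc05}.

\begin{theorem}[Scheiderer, 2005]\label{stable}
A stable finitely generated preordering $T$ with $\dim K_T\ge2$ does not have the moment property.
\end{theorem}

Further obstructions come from curves in $K_T$, see \cite{PS,Sc03,Pla}. In particular, Plaumann
\cite{Pla} showed that a cycle in a finite configuration of lines is an obstruction. These results
do not settle the question: Mondal and Netzer \cite{MN} found sets to which neither of the two
methods seems to apply.

Cimpri\v c and Zalar \cite{CZ} developed the corresponding theory for linear maps
$L\colon\RR[\x]\otimes B(\h)_h\to B(\kk)_h$, where $\h$ and $\kk$ are real Hilbert spaces and the
index $h$ marks the self-adjoint part. They extended Haviland's theorem under a complete positivity
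assumption, they solved the problem for archimedean $M$ and on intervals, and they asked whether
compactness is still enough when the constraints are operator polynomials.

Our main purpose is to show that outside the range of Theorems \ref{sch} and \ref{stable} the
moment property can be a question of ergodic theory, and to answer this question completely for a
class of real algebraic sets. We take a graph whose vertices and edges form compact real algebraic
sets, and we replace every edge by a copy of $\RR$. Theorem \ref{main} states that the resulting
set has the moment property
\begin{itemize}
\item for operator polynomials iff the graph is a hyperfinite forest;
\item for scalar polynomials, or equivalently for matrix polynomials of any size, iff every Borel
set of edges is a limit of cuts, with respect to every measure.
\end{itemize}
The connected components of the graph play the role of the fibres in Theorem \ref{sch}, but they
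may be dense, and they do not determine the answer. We give two sets in which every component is a
$6$-regular tree of lines. The first has the moment property for all operator polynomials, although
its bounded polynomials are constant. The second fails to have it even for scalar polynomials,
because of a spectral gap. Singularities are not essential: by Corollary \ref{smooth}, the same
criteria apply to certain smooth domains $\{g\ge0\}\subseteq\RR^d$. We do not obtain a criterion
for arbitrary semialgebraic sets, but any such criterion has to contain these two. The closest
earlier work is \cite{Pla}, which covers finite graphs in the scalar case. We are not aware of an
earlier connection between the moment property and amenability.

Section \ref{secrep} collects what we need from \cite{CZ}. Algebraic graphs are introduced in
Section \ref{secgraph}, and Theorem \ref{main} is proved in Section \ref{secham}. In Section
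\ref{sechav} we determine when complete positivity can be weakened to positivity, see Theorem
\ref{haviland}. Section \ref{secex} contains the two sets mentioned above and a negative answer to
the question from \cite{CZ}.

\section{Integral representations}\label{secrep}

Hilbert spaces are real and non-zero unless stated otherwise. Let $K\subseteq\RR^d$ be closed.
Following \cite{CZ}, a \textit{non-negative operator-valued measure} $m$ on $K$ assigns to every
Borel set a bounded linear map $B(\h)_h\to B(\kk)_h$ in such a way that
$m_{A,v}:=\langle m(\cdot)(A)v,v\rangle$ is a positive measure for all $A\succeq0$ and $v\in\kk$.
It \textit{represents} $L$ if
$$\langle L(p\otimes A)v,v\rangle=\int_K p\,dm_{A,v}$$
for all such $A,v$ and all $p\in\RR[\x]$.

For a quadratic module $M\subseteq\RR[\x]$, let $M'$ consist of the finite sums of elements $pQ^*Q$
with $p\in M$ and $Q\in\RR[\x]\otimes B(\h)$. We say that $M$ has the \textit{$\h$-moment property}
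if every linear functional $L\colon\RR[\x]\otimes B(\h)_h\to\RR$ with $L(M')\ge0$ has a representing
measure on $K_M$. For a real algebraic set $X$ with coordinate ring $\RR[X]=\RR[\x]/I(X)$, this
concerns the functionals on $\RR[X]\otimes B(\h)_h$ that are non-negative on hermitian squares. We
write a sum of $N$ hermitian squares as $Q^*Q$, where $Q$ has coefficients in $B(\h,\h^N)$.

We use three known results. They are Theorem 3, Proposition 5 and Proposition 3(1) of \cite{CZ}.
The second goes back to \cite{SH,Cim} and the third to \cite{Ros}.

\begin{proposition}\label{hav}
A linear functional $L$ on $\RR[\x]\otimes B(\h)_h$ has a representing measure on a closed set $K$
iff $L(F)\ge0$ whenever $F\succeq0$ on $K$.
\end{proposition}

\begin{proposition}\label{sh}
If $M$ is archimedean and $F\succeq\eps\Id$ on $K_M$ for some $\eps>0$, then $F\in M'$.
\end{proposition}

By Theorem \ref{sch}, Proposition \ref{sh} applies to every compact real algebraic set.

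\begin{proposition}\label{fejer}
If $F\in\RR[t]\otimes B(\h)_h$ and $F\succeq0$ on $\RR$, then $F$ is a sum of hermitian squares.
\end{proposition}

\begin{remark}\label{closure}
Suppose that $M$ has the $\h$-moment property. By Proposition \ref{hav} and the Hahn--Banach
theorem, every $F$ with $F\succeq0$ on $K_M$ lies in the closure of $M'$ with respect to every
seminorm. Moreover, $M$ has the $\h_0$-moment property for every non-zero closed subspace $\h_0$ of
$\h$. To see this, compose a given functional with the compression to $\h_0$. The compression of
$Q^*Q$ has a positive Gram operator with respect to the monomials, so it is again a sum of
hermitian squares.
\end{remark}

\section{Algebraic graphs}\label{secgraph}

An \textit{algebraic graph} consists of non-empty compact real algebraic sets $Z\subseteq\RR^n$ and
$E\subseteq Z\times Z$ such that $\RR[E]$ is a finitely generated $\RR[Z]$-module through each of
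the two projections $s,r\colon E\to Z$. An element $e\in E$ is an edge from the vertex $se$ to the
vertex $re$. Paths may traverse edges in both directions. Loops and pairs of opposite edges count
as cycles, and a \textit{forest} is a graph without cycles. The \textit{cut} $\partial S$ of a set
$S\subseteq Z$ consists of the edges $e$ for which exactly one of $se\in S$, $re\in S$ holds.

The graph \textit{has dense cuts} if for every Borel probability measure $\nu$ on $E$, every Borel
set $C\subseteq E$ and every $\eps>0$ there is a Borel set $S\subseteq Z$ with
$\nu(C\mathbin{\triangle}\partial S)<\eps$.

The graph is \textit{hyperfinite} if for all such $\nu$ and $\eps$ there is a Borel set
$E'\subseteq E$ with $\nu(E\setminus E')<\eps$ such that the connected components of $(Z,E')$ have
bounded finite size. This is the usual notion for measured graphs, see \cite{Ele}, required for
all measures. By \cite{CFW} it expresses the amenability of the relation of being connected by a
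path. We will only use the definition.

\begin{remark}\label{pieces}
The fibres of $s$ and $r$ have bounded cardinality. Order each fibre lexicographically and sort
the edges by their positions in their two fibres. This splits $E$ into finitely many semialgebraic
sets on which both $s$ and $r$ are injective. Thus the steps along edges are given by finitely many
partial Borel bijections of $Z$.

A graph with dense cuts is a forest. Indeed, every cut meets a cycle in an even number of edges,
so one edge of a cycle cannot be approximated by cuts for the uniform measure on that cycle.
\end{remark}

We now replace every edge by a line. Put
$$\A:=\{(a,p)\in\RR[Z]\times\RR[E][t]\mid p(e,0)=a(se),\ p(e,1)=a(re)\text{ for all }e\in E\}.$$
For $F\in\A\otimes B(\h)$ we write $F(z)$ and $F(e,t)$ for the values of the two components, and by
the degree of $F$ we mean its degree in $t$. Let $w:=t(1-t)$ and $I:=\{0\}\times w\RR[E][t]$. For
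$a\in\RR[Z]$ let $\Lambda a:=(a,\,(1-t)\,a\circ s+t\,a\circ r)$. Then $\A=\Lambda\RR[Z]\oplus I$.

\begin{lemma}\label{ring}
The algebra $\A$ is the coordinate ring of a real algebraic set $X$. As a set, $X$ is obtained from
$Z\sqcup(E\times\RR)$ by identifying $(e,0)$ with $se$ and $(e,1)$ with $re$.
\end{lemma}

\begin{proof}
The set $I$ is an ideal both in $\A$ and in the finitely generated algebra
$\tilde\A:=\RR[Z]\times\RR[E][t]$. The quotient $\tilde\A/I=\RR[Z]\times\RR[E]\times\RR[E]$ is a
finite module over $\A/I=\RR[Z]$. Hence $\tilde\A$ is a finite $\A$-module, and $\A$ is finitely
generated by the Artin--Tate lemma. A choice of generators identifies the real characters of $\A$
with a real algebraic set $X\subseteq\RR^d$. A character that vanishes on $I$ is a point of $Z$. A
character $\chi$ with $\chi(b)\ne0$ for some $b\in I$ extends uniquely to $\tilde\A$, by
$a\mapsto\chi(ab)/\chi(b)$, so it is a point $(e,t)$ with $t\ne0,1$. Finally, only the zero element
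of $\A$ vanishes at all these points.
\end{proof}

We call $X$ the \textit{realization} of the graph. The next lemma shows that positive functionals
are uniformly continuous in the compact directions. We write $\|H\|$ for the supremum of the
operator norm of $H$ over $Z$ and $E\times[0,1]$.

\begin{lemma}\label{cont}
Let $L$ be a linear functional on $\A\otimes B(\h)_h$ that is non-negative on hermitian squares.
For every $D$ there is a constant $c_D$ such that $|L(H)|\le c_D\|H\|$ for all $H$ of degree at
most $D$.
\end{lemma}

\begin{proof}
We may assume that $D\ge2$ and $\|H\|\le1$. By Proposition \ref{sh} we have $2+H=V^*V$ on $Z$ for
some $V\in\RR[Z]\otimes B(\h,\h^N)$. Therefore
$$2+H-(\Lambda V)^*(\Lambda V)=2wR,\qquad R=\sum_{j=0}^{D-2}R_jt^j,\quad
R_j\in\RR[E]\otimes B(\h)_h .$$
The left-hand side has norm at most $6$. So there is a number $c$, depending only on $D$, such that
$\sum_j\|R_j(e)\|^2\le c-1$ on $E$. By Proposition \ref{sh} for $E$ and $\h^{D-1}$, the block
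operator $c-[R_iR_j]_{i,j}$ is a sum of hermitian squares. Hence so is $c\sum_jt^{2j}-R^2$ over
$\RR[E][t]$, and its product with $w^2$ is a sum of hermitian squares over $\A$. Now
$$3+cw^2\sum_jt^{2j}+H=(\Lambda V)^*(\Lambda V)+(1+wR)^2+w^2\Big(c\sum_jt^{2j}-R^2\Big).$$
Apply $L$, and repeat the argument with $-H$.
\end{proof}

In the direction of the lines we have rigidity instead. For $\kappa\ge1$ let
$\omega_\kappa(t):=\exp\sqrt{|t|/\kappa}$.

\begin{lemma}\label{pl}
Let $R$ be a polynomial in $t$, of any degree, with coefficients in a real normed space. If
$\|R(t)\|\le\omega_\kappa(t)$ on $\RR$, then $\|R'(t)\|\le8/\kappa$ and $\|R''(t)\|\le16/\kappa^2$
on $[0,1]$.
\end{lemma}

\begin{proof}
We may assume that $R$ is real-valued. On the closed upper half-plane the principal branch
$h(\zeta)=\sqrt{-2i\zeta/\kappa}$ satisfies $\operatorname{Re}h(\zeta)\ge\sqrt{|\zeta|/\kappa}$. So
$R\exp(-h)$ is bounded by $1$ on $\RR$ and tends to $0$ at infinity. By the maximum principle and by
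symmetry, $|R(\zeta)|\le\exp(2)<8$ for $|\zeta|\le2\kappa$. Now use Cauchy's estimates on discs of
radius $\kappa$.
\end{proof}

\section{Hamburger's theorem}\label{secham}

Theorem \ref{main} is our main result.

\begin{theorem}\label{main}
Let $X$ be the realization of an algebraic graph $(Z,E)$ and let $\h$ be a Hilbert space.
\begin{enumerate}
\item If $\dim\h<\infty$, then $X$ has the $\h$-moment property iff the graph has dense cuts.
\item If $\dim\h=\infty$, then $X$ has the $\h$-moment property iff the graph is a hyperfinite
forest.
\end{enumerate}
\end{theorem}

A positive semidefinite operator polynomial can be factored on each line, and the problem is to
match the factors at the vertices. Proposition \ref{glue} shows that an approximate matching is
sufficient, and Proposition \ref{rigid} shows that it is necessary.

Write $\Iso(\h_1,\h_2)$ for the set of linear isometries from $\h_1$ into $\h_2$. Given maps
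$J_0,J_1\colon E\to\Iso(\h,\h^k)$, a \textit{gluing} is a pair of maps
$$V\colon Z\to\Iso(\h,\h^N),\qquad W\colon E\to\Iso(\h^k,\h^N)$$
for some $N$. Its \textit{defect} is the function
$$\Delta(e):=\|W(e)J_0(e)-V(se)\|^2+\|W(e)J_1(e)-V(re)\|^2\le8 .$$
A map is \textit{simple} if it is Borel and has finitely many values. Continuity always refers to
the operator norm.

\begin{proposition}\label{glue}
Suppose that for all $k$, all simple $J_0,J_1$ and all Borel probability measures $\nu$ on $E$
there are simple gluings with arbitrarily small $\int\Delta\,d\nu$. Then $X$ has the $\h$-moment
property.
\end{proposition}

\begin{proof}
We first show that for continuous $J_0,J_1$ and $\delta>0$ there is a continuous gluing with
$\Delta<\delta$ on all of $E$.

Fix $\nu$. Since $J_0,J_1$ are uniform limits of simple isometry-valued maps, there is a simple
gluing $(V,W)$ for $J_0,J_1$ with $\int\Delta\,d\nu<\delta/2$. Replace the level sets of $V$ and $W$
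by compact subsets of almost the same measure, with respect to $s_*\nu+r_*\nu$ and $\nu$
respectively. Using bump functions with disjoint supports, extend $V$ and $W$ from these compact
sets to continuous contraction-valued maps. Then append $(1-V^*V)^{1/2}$ to $V$ and
$(1-W^*W)^{1/2}$ to $W$, in two new direct summands. We obtain a continuous gluing whose defect is
unchanged outside a set of arbitrarily small $\nu$-measure, so we can arrange
$\int\Delta\,d\nu<\delta$.

If two gluings have defects $\Delta_1$ and $\Delta_2$, their direct sum with weights $\sqrt a$ and
$\sqrt{1-a}$ has defect at most $a\Delta_1+(1-a)\Delta_2$. Hence the functions in $C(E,\RR)$ that
majorize the defect of some continuous gluing form a convex set. If this set were disjoint from
$\{f\mid\max f<\delta\}$, separation would give a probability measure $\nu$ with
$\int\Delta\,d\nu\ge\delta$ for all continuous gluings. We have just excluded this, so the claim
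follows.

Now let $L$ be non-negative on hermitian squares and let $F\in\A\otimes B(\h)_h$ be positive
semidefinite on $X$, of degree at most $2D$ with $D\ge1$. Let $v(t)\colon\h\to\h^{D+1}$ be the
column with entries $t^j(1-t)^{D-j}\Id$, $0\le j\le D$. As $v^*v=\Id$ for $t=0,1$, we can view
$v^*v$ as an element of $\A\otimes B(\h)_h$ that equals $\Id$ on $Z$. Fix $\eps>0$ and put
$F_\eps:=F+\eps v^*v$.

By Proposition \ref{fejer}, for every $e_0\in E$ there is $G_0\succeq\eps\Id$ with
$F_\eps(e_0,\cdot)=v^*G_0v$. Choose a bounded linear right inverse $\sigma$ of the map
$G\mapsto v^*Gv$ from $B(\h^{D+1})_h$ onto the self-adjoint polynomials of degree at most $2D$.
(Tensor a right inverse for $\h=\RR$ with the identity.) For $e$ near $e_0$, the operator
$G_0+\sigma(F_\eps(e,\cdot)-F_\eps(e_0,\cdot))$ is positive. A partition of unity gives a continuous
$G\succeq0$ on $E$ with $F_\eps(e,\cdot)=v^*G(e)v$. Put $P(e,t):=G(e)^{1/2}v(t)$. Then
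$$J_0(e):=P(e,0)F_\eps(se)^{-1/2},\qquad J_1(e):=P(e,1)F_\eps(re)^{-1/2}$$
are continuous and isometry-valued. Take a continuous gluing with $\Delta<\delta$ and define
$$Q(z):=V(z)F_\eps(z)^{1/2},\qquad Q(e,t):=W(e)P(e,t).$$
We have $Q^*Q=F_\eps$ on $Z$ and on $E\times\RR$. The differences $Q(e,0)-Q(se)$ and $Q(e,1)-Q(re)$
have norm at most $\sqrt{\delta\|F_\eps\|}$.

By the Stone--Weierstrass theorem, approximate $Q(z)$ and the $D+1$ coefficients of $Q(e,\cdot)$
uniformly by operator polynomials on $Z$ and $E$. Then remove the two differences by adding a term
of degree one in $t$. The result is an element $\tilde Q\in\A\otimes B(\h,\h^N)$ of degree at most
$D$. For small $\delta$ and close approximations, $\|\tilde Q^*\tilde Q-F_\eps\|$ is as small as we
please. Lemma \ref{cont} gives $L(F_\eps)\ge0$. Hence $L(F)\ge0$, and Proposition \ref{hav} applies.
\end{proof}

\begin{proposition}\label{rigid}
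Let $\h=\RR$ or $\h=\ell^2$ and suppose that $X$ has the $\h$-moment property. Let $C_1,\ldots,C_l$
be disjoint compact subsets of $E$, let $u_1,\ldots,u_l$ be orthogonal operators on $\h$ and let
$\delta>0$. Then there are $N$ and $V\in\RR[Z]\otimes B(\h,\h^N)$ such that
$$\|V(z)^*V(z)-\Id\|\le\delta\quad(z\in Z),\qquad\|V(re)-V(se)u_i\|\le\delta\quad(e\in C_i).$$
\end{proposition}

\begin{proof}
We choose operator polynomials $P_i(t)$ with $P_i(0)=\Id$ and $P_i(1)$ orthogonal. If $\h=\RR$, let
$P_i=1$ when $u_i=1$, and $P_i=1-2t$ when $u_i=-1$. If $\h=\ell^2$, we work on $\h\oplus\h\cong\h$
and use Whitehead's formula. Put
$$\Phi_u(t):=\begin{pmatrix}1&tu\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-tu^{-1}&1\end{pmatrix}
\begin{pmatrix}1&tu\\0&1\end{pmatrix},\qquad P_i:=\Phi_{u_i}\Phi_{-1}.$$
Then $P_i(1)=u_i\oplus u_i^{-1}$, and $P_i^{-1}$ is a polynomial. It suffices to prove the assertion
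with $P_i(1)$ in place of $u_i$, because $V$ can afterwards be restricted to the first summand.

If $\chi_1,\ldots,\chi_l\in\RR[E]$ are non-negative and $\sum_i\chi_i\le1$, then
$$F(z):=\Id,\qquad F(e,t):=\Id+\sum_i\chi_i(e)\big(P_i(t)^*P_i(t)-\Id\big)$$
defines an operator polynomial that is positive semidefinite on $X$. We can choose each $\chi_i$
arbitrarily close to $1$ on $C_i$. Apply Remark \ref{closure} to the norm
$\sup_z\|H(z)\|+\sup_{e,t}\|H(e,t)\|/\omega_\kappa(t)$. For all $\kappa\ge1$ and $0<\eta\le1$ we
obtain a column $Q$ over $\A$ such that
$$\|Q^*Q-\Id\|\le\eta\ \text{ on }Z,\qquad
\|Q^*Q-P_i^*P_i\|\le\eta\,\omega_\kappa\ \text{ on }C_i\times\RR .$$
Let $V:=Q|_Z$ and let $e\in C_i$.

Suppose that $P_i^{-1}$ is a polynomial. Then $R(t):=Q(e,t)P_i(t)^{-1}$ satisfies
$$\|R(t)\|^2\le1+\eta\,\omega_\kappa(t)\|P_i(t)^{-1}\|^2\le4\,\omega_\kappa(t)^2,$$
provided that $\eta$ is small enough in terms of $\kappa$. Lemma \ref{pl} gives
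$$\|V(re)-V(se)P_i(1)\|=\|R(1)-R(0)\|\le16/\kappa .$$

Suppose that $P_i=1-2t$. Since $|t|\le2\kappa\,\omega_\kappa(t)$, we have
$\|Q(e,t)\|\le6\kappa\,\omega_\kappa(t)$. By Lemma \ref{pl} the second derivative of $Q(e,\cdot)$ is
bounded by $96/\kappa$ on $[0,1]$. Also $\|Q(e,\frac12)\|^2\le3\eta$. Therefore
$$\|V(re)+V(se)\|=\|Q(e,1)+Q(e,0)\|\le24/\kappa+2\sqrt{3\eta}.$$
It remains to take $\kappa$ large and then $\eta$ small.
\end{proof}

The last ingredient is a theorem of Haagerup and Thorbj\o rnsen, see \cite[Theorem B]{HT}.

\begin{proposition}\label{ht}
Let $\Gamma$ be a finitely generated free group and $\lambda$ its left regular representation.
There are unitary representations $\pi_k$ of $\Gamma$ on $\CC^k$ such that
$\lim_k\|\pi_k(f)\|=\|\lambda(f)\|$ for every $f\in\CC[\Gamma]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that $X$ has the $\h$-moment property. By Remark \ref{closure} it has the $\RR$-moment
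property. Let $\nu$ and $C\subseteq E$ be given. Choose compact sets $C_1\subseteq C$ and
$C_2\subseteq E\setminus C$ whose union has almost full measure. Apply Proposition \ref{rigid} with
$u_1=-1$, $u_2=1$ and small $\delta$. The angle between the vectors $V(se),V(re)\in\RR^N$ is close
to $\pi$ on $C_1$ and close to $0$ on $C_2$. As in \cite{GW}, let $y$ be a uniformly distributed
unit vector and put $S:=\{z\mid\langle V(z),y\rangle>0\}$. The probability that $e\in\partial S$ is
that angle divided by $\pi$. So the expected value of $\nu(C\mathbin{\triangle}\partial S)$ is
arbitrarily small, and the graph has dense cuts.

Conversely, suppose that the graph has dense cuts. We verify the assumption of Proposition
\ref{glue}. Let $\mathcal O$ be the orthogonal group of $\h^k$, which is compact. Fix
$\iota\in\Iso(\h,\h^k)$ and choose simple maps $U_0,U_1\colon E\to\mathcal O$ with
$U_0J_0=U_1J_1=\iota$. Fix $\eta>0$. For a simple map $Y\colon Z\to\mathcal O$ put
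$$c_Y(e):=Y(se)U_0(e)U_1(e)^{-1}Y(re)^{-1},\qquad
\beta(Y):=\nu\{e\mid\|c_Y(e)-\Id\|>\eta\}.$$
The gluing $V(z):=Y(z)\iota$, $W(e):=Y(se)U_0(e)$ has defect at most $\|c_Y(e)-\Id\|^2$. So it
suffices to prove that $\inf_Y\beta(Y)=0$.

Cover $\mathcal O$ by $b$ closed balls of radius $\eta$. Given $Y$, one of their centres $h$ has the
property that the set
$$C:=\{e\mid\|c_Y(e)-\Id\|>\eta,\ \|c_Y(e)-h\|\le\eta\}$$
has measure at least $\beta(Y)/b$. Choose $S$ with $\nu(C\mathbin{\triangle}\partial S)<\eps$.
Passing to the complement of $S$ if necessary, we may assume that the edges with $re\in S$ carry at
least half of the measure of $C\cap\partial S$. Let $Y':=hY$ on $S$ and $Y':=Y$ elsewhere. On those
edges, $c_{Y'}=c_Yh^{-1}$ is within $\eta$ of $\Id$. Outside $\partial S$, the operator $c_{Y'}$ is
conjugate to $c_Y$. Hence
$$\beta(Y')\le\beta(Y)-\tfrac12\big(\beta(Y)/b-\eps\big)+\eps .$$
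As $\eps$ and $Y$ are arbitrary, $\inf\beta\le(1-\frac1{2b})\inf\beta$. Thus $\inf\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that the graph is a hyperfinite forest. We again use Proposition \ref{glue}. On a finite
tree there is a gluing with defect zero, which is built one edge at a time. If $V(se)$ is already
defined, add a new summand $\h^k$ to the target space and put
$$W(e):=V(se)J_0(e)^*\oplus\big(\Id-J_0(e)J_0(e)^*\big),\qquad V(re):=W(e)J_1(e).$$
If $V(re)$ is already defined, exchange the roles of the two ends.

Now let $J_0,J_1$ be simple, and choose $E'$ for $\nu$ and $\eps$ as in the definition of
hyperfiniteness. Number the vertices of each component of $(Z,E')$ in lexicographic order and label
its edges by the values of $J_0,J_1$. Only finitely many types of numbered and labelled directed
trees occur. By Remark \ref{pieces}, the number of a vertex and the type of its component are Borel
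functions. Use one gluing of defect zero for each type, all with the same $N$, and let $W$ be
constant outside $E'$. This is a simple gluing with $\int\Delta\,d\nu\le8\eps$.

Conversely, suppose that $X$ has the $\h$-moment property. By Remark \ref{closure} it has the
$\ell^2$- and the $\RR$-moment property. By part (1) and Remark \ref{pieces} the graph is a forest.
Let $\nu$ and $0<\delta\le\frac14$ be given. By Remark \ref{pieces} there are disjoint compact sets
$C_1,\ldots,C_l\subseteq E$ such that $s$ and $r$ are injective on each of them and their union $C$
satisfies $\nu(E\setminus C)<\delta$. Let $\Gamma$ be the free group on $\gamma_1,\ldots,\gamma_l$.
The rest of the proof has three steps.

\textit{Step 1: an almost equivariant map into the regular representation.}
Take $\pi_k$ from Proposition \ref{ht}. Regard $\h_1:=\bigoplus_k\CC^k$ as a real Hilbert space and
apply Proposition \ref{rigid} with $u_i:=\bigoplus_k\pi_k(\gamma_i)$. We obtain a finite sum
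$V=\sum_ja_j\otimes V_j$ with $a_j\in\RR[Z]$. The real-linear Hilbert--Schmidt operators
$\h_1^N\to\CC^k$ form a complex Hilbert space $\mathcal G_k$, on which $\Gamma$ acts by composition
as a multiple of $\pi_k$. Put
$$\psi_{kj}:=(2k)^{-1/2}(V_j|_{\CC^k})^*\in\mathcal G_k .$$
Then $\|\psi_{kj}\|\le\|V_j\|$. The functions $a_j$ do not depend on $k$; this is where the infinite
dimension is used. Pass to an ultraproduct of the spaces $\mathcal G_k$ along a free ultrafilter. We
get a unitary representation $\pi$ and vectors $\psi_j$ such that $\psi(z):=\sum_ja_j(z)\psi_j$
satisfies
\begin{equation}\label{equi}
\big|\,\|\psi(z)\|^2-1\big|\le\delta\quad(z\in Z),\qquad
\|\psi(se)-\pi(\gamma_i)\psi(re)\|\le\delta\quad(e\in C_i).
\end{equation}
Indeed, these inequalities hold for each $k$, because the normalized Hilbert--Schmidt norm is at
most the operator norm.

By Proposition \ref{ht}, $\|\pi(f)\|\le\|\lambda(f)\|$ for $f\in\CC[\Gamma]$, so $\pi$ extends to
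the reduced $C^*$-algebra of $\Gamma$. The tuple $(\psi_j)$ defines a positive functional on the
matrices over this algebra. Every such functional is a weak$^*$ limit of finite sums of vector
functionals in the faithful representation given by $\lambda$. So the finitely many numbers
$\langle\pi(\gamma)\psi_j,\psi_{j'}\rangle$ with $\gamma\in\{1,\gamma_1^{\pm1},\ldots,\gamma_l^{\pm1}\}$
can be approximated by the corresponding numbers for finitely supported vectors
$\xi_j\in\ell^2(\Gamma,\CC^n)$, for some $n$. The squared norms in \eqref{equi} are linear
combinations of these numbers with bounded coefficients. Hence we can arrange that
$\xi_z:=\sum_ja_j(z)\xi_j$ satisfies \eqref{equi} with $\lambda$ in place of $\pi$ and $2\delta$ in
place of $\delta$.

Put $p_z(\gamma):=\|\xi_z(\gamma)\|^2$. These weights depend continuously on $z$ and are supported
on the words of length at most some $\varrho$. They satisfy
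\begin{equation}\label{reiter}
\sum_\gamma p_z(\gamma)\ge\tfrac12,\qquad
\sum_\gamma|p_{se}(\gamma_i\gamma)-p_{re}(\gamma)|\le4\delta\sqrt{1+2\delta}\le5\delta
\quad(e\in C_i),
\end{equation}
where the second estimate follows from the Cauchy--Schwarz inequality.

\textit{Step 2: transfer to the graph.}
Label an edge of $C_i$ by $\gamma_i$ when it is traversed forwards and by $\gamma_i^{-1}$ when it is
traversed backwards. From each vertex there is at most one step with a given label. For $z\in Z$
and a reduced word $\gamma$, let $z\cdot\gamma$ be the vertex reached from $z$ by following the
letters of $\gamma$ from left to right for as long as possible. This is a Borel function of $z$.
For $e\in C_i$ we have
$$se\cdot(\gamma_i\gamma)=re\cdot\gamma ,$$
as one sees by distinguishing whether or not $\gamma$ begins with $\gamma_i^{-1}$. Let $q_z$ be the
image of $p_z$ under $\gamma\mapsto z\cdot\gamma$. It is supported in the ball of radius $\varrho$
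about $z$ in the graph $(Z,C)$. By \eqref{reiter}, its mass is at least $\frac12$, and
$\|q_{se}-q_{re}\|_1\le5\delta$ for $e\in C$.

\textit{Step 3: rounding.}
Consider the pairs of endpoints of the paths in $(Z,C)$ that spell a non-empty reduced word of
length at most $2\varrho+1$. They form a compact set. It misses the diagonal because the graph is a
forest. Partition $Z$ into finitely many Borel sets of sufficiently small diameter, called colours.
Then distinct vertices at distance at most $2\varrho+1$ in $(Z,C)$ have different colours.

We use the coupling by exponential clocks, see e.g.\ \cite{AS}. Attach independent standard
exponential random variables to the colours, and let $\theta(y)$ be the variable attached to the
colour of $y$. The \textit{root} of $z$ is the point $y$ in the support of $q_z$ that minimizes
$\theta(y)/q_z(y)$. Ties are broken by a fixed order of the colours.

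Let $e\in C$, and write $q^-:=\min(q_{se},q_{re})$ and $q^+:=\max(q_{se},q_{re})$. The variables
$\theta(y)$ for $y$ in the support of $q^+$ are independent. A point $y$ with $q^-(y)>0$ is the root
of both $se$ and $re$ if $\theta(y)/q^-(y)<\theta(y')/q^+(y')$ for all other $y'$ in this support.
That event has probability at least $q^-(y)/\|q^+\|_1$. So the two roots differ with probability at
most
$$\frac{\|q^+-q^-\|_1}{\|q^+\|_1}\le10\delta .$$
Let $E'$ be the set of those edges in $C$ whose ends have the same root. By Fubini's theorem,
$\nu(E\setminus E')<11\delta$ for some value of the random variables. Each component of $(Z,E')$
lies in a ball of radius $\varrho$ in $(Z,C)$, so it has at most $(2l+1)^\varrho$ vertices. Thus the
graph is hyperfinite.
\end{proof}

\begin{remark}
The positive parts of Theorem \ref{main} extend to operator-valued maps. Let
$L\colon\RR[X]\otimes B(\h)\to B(\kk)$ be linear and $*$-preserving, with
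$[L(Q_i^*Q_j)]_{i,j}\succeq0$ for all finite tuples $(Q_i)$. For $v\in\kk^n$, apply the theorem with
$\h^n$ to the functional $[G_{ij}]\mapsto\langle[L(G_{ij})]v,v\rangle$. This verifies the complete
positivity assumption of \cite[Theorem 4]{CZ}, which then gives a representing measure for the
restriction of $L$ to the self-adjoint part.
\end{remark}

Realizations of graphs are usually singular. The next result transfers Theorem \ref{main} to
smooth sets with non-empty interior.

\begin{corollary}\label{smooth}
For every algebraic graph there is a polynomial $g\in\RR[\x]$, positive somewhere and with $0$ as a
regular value, such that both equivalences of Theorem \ref{main} hold for the preordering
$T=\sum\RR[\x]^2+g\sum\RR[\x]^2$ in place of $X$.
\end{corollary}

\begin{proof}
Let $f_1,\ldots,f_k$ generate $I(X)$ and put $f:=\sum_jf_j^2$. Let $c>0$ be a regular value of
$(1+|\x|^2)f$, and put $g:=c-(1+|\x|^2)f$. We show that $T$ has the $\h$-moment property iff $X$
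has it. This is an operator version of a special case of Theorem \ref{sch}(2).

Suppose that $T$ has it. Since $g\in c+I(X)$, a functional on $\RR[X]\otimes B(\h)_h$ that is
non-negative on hermitian squares has a representing measure on $K_T$. It vanishes at $f\otimes A$
for every $A\succeq0$, so the measure is concentrated on $X$.

Suppose that $X$ has it. Let $L(T')\ge0$ and let $F\succeq0$ on $K_T$. Note that $f,c-f\in T$. By
Hausdorff's theorem, for every $H\in T'$ there is a unique positive measure $\mu_H$ on $[0,c]$ with
$L(f^jH)=\int y^j\,d\mu_H(y)$ for all $j$. As $T'$ spans $\RR[\x]\otimes B(\h)_h$, the map
$H\mapsto\mu_H$ extends linearly to this space, and $d\mu_{fH}=y\,d\mu_H$.

The functional $H\mapsto\mu_H(\{0\})$ is non-negative on hermitian squares and vanishes at
$f\Id$. By the Cauchy--Schwarz inequality it vanishes on $I(X)\otimes B(\h)_h$. Since
$X\subseteq K_T$, it follows that $\mu_F(\{0\})\ge0$. For $0<a<c$, the functional
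$H\mapsto\mu_H([a,c])$ is non-negative on $(T+(f-a)T)'$. The quadratic module $T+(f-a)T$ contains
$c-a(1+|\x|^2)$, so it is archimedean, and $\mu_F([a,c])\ge0$ by Proposition \ref{sh}. Letting
$a\to0$, we get $L(F)=\mu_F([0,c])\ge0$.
\end{proof}

\begin{remark}
By Theorem \ref{main} and Remark \ref{closure}, a hyperfinite algebraic forest has dense cuts. We
do not know whether the converse holds. So we leave open whether, on these sets, the moment
property for matrix polynomials implies the one for operator polynomials.
\end{remark}

\section{Haviland's theorem}\label{sechav}

We now allow $\kk\ne\RR$ and assume positivity only. By \cite[Theorem 5]{CZ}, this suffices for
archimedean quadratic modules. For particular non-compact sets it does not, see \cite{S87,Bis}, and
\cite{CEEZ} for recent work on the line. Theorem \ref{haviland} gives the exact range. The
implication from (3) to (1) is a standard polarization argument; the point is its converse.

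\begin{theorem}\label{haviland}
For a quadratic module $M\subseteq\RR[\x]$ the following are equivalent:
\begin{enumerate}
\item For all $\h$ and $\kk$, every linear map $L\colon\RR[\x]\otimes B(\h)_h\to B(\kk)_h$ with
$L(M')\succeq0$ has a representing measure on $K_M$.
\item The same holds for $\h=\RR$ and $\kk=\RR^2$.
\item Every linear functional $\ell$ on $\RR[\x]$ with $\ell(M)\ge0$ has exactly one representing
measure on $K_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3) and let $L(M')\succeq0$. For $A\succeq0$ and $v\in\kk$, let $m_{A,v}$ be the measure
that represents $p\mapsto\langle L(p\otimes A)v,v\rangle$. Every linear relation between these
functionals holds also between the measures: move the terms with negative coefficients to the
other side and use uniqueness. So for every Borel set $S$, the number $m_{A,v}(S)$ is additive and
positively homogeneous in $A$, and it is a quadratic form in $v$. It is at most
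$\|A\|\,\|L(\Id)\|\,\|v\|^2$. Therefore these numbers define a non-negative operator-valued measure,
which represents $L$. This proves (1), and (1) contains (2).

Assume (2). Existence in (3) follows by taking $L=\ell\cdot\Id$. Let $\mu$ and $\mu'$ both represent
$\ell$ on $K_M$, and let $q$ be a linear form. In the space of symmetric $2\times2$ matrix
polynomials, let $\mathcal C$ be the convex cone generated by the elements $p\,vv^T$ with $p\in M$
and $v\in\RR^2$. A functional that is non-negative on $\mathcal C$ has the form
$G\mapsto\sum_{i,j}L(G_{ij})_{ij}$ for a map $L$ as in (2). So it is integration against a positive
matrix measure, and it is non-negative at $F:=(1,q)^T(1,q)$. By the Hahn--Banach theorem, for every
$\eps>0$ there is $G=\sum_jp_j\,(a_j,b_j)^T(a_j,b_j)\in\mathcal C$ with
$$\int(1+q^2)\|G-F\|\,d(\mu+\mu')<\eps .$$
Evaluating the quadratic form of $G-F$ at $(1,0)$ and at $(q,-1)$ gives
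$$\int\Big|1-\sum_ja_j^2p_j\Big|\,d\mu<\eps,\qquad\int\sum_jp_j(a_jq-b_j)^2\,d\mu<\eps .$$
Since $p_j\ge0$ on $K_M$, the Cauchy--Schwarz inequality yields
$$\Big|\int\exp(iq)\,d\mu-\sum_{a_j\ne0}a_j^2\,\ell(p_j)\exp(ib_j/a_j)\Big|
\le\eps+\sqrt{\eps(\ell(1)+\eps)} .$$
The same estimate, with the same sum, holds for $\mu'$. Hence $\mu$ and $\mu'$ have the same Fourier
transform.
\end{proof}

\begin{remark}
Let $M=\Pos(K)$ consist of all polynomials that are non-negative on a closed set $K$. Theorem
\ref{haviland} shows that positivity can replace complete positivity in \cite[Theorem 4]{CZ} iff
any two measures on $K$ with the same moments are equal. This excludes $\RR$ and $[0,\infty)$. For
these two sets, the positivity in \cite[Remark 6]{CZ} has to be understood as positivity of the
block Hankel matrices.
\end{remark}

\section{Examples}\label{secex}

\subsection{A hyperfinite forest}
Let $Z=\{(y,z)\in\CC^2\mid|y|=|z|=1\}$, let $|\tau|=1$, and let $E$ be the graph of the map
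$\phi(y,z)=(y^5,\tau z)$. This is an algebraic graph. Its realization $X_\tau$ is irreducible of
dimension three, because $\RR[E][t]$ is a domain and a finite extension of $\A$.

If $\tau$ is a root of unity, then $(1,1)$ is a periodic point. The graph has a cycle, so $X_\tau$
does not have the moment property.

Otherwise $\phi$ has no periodic points, and every component of the graph is a $6$-regular tree.
Given $\nu$ and $\eps$, choose an open arc such that the edges starting at points $(y,z)$ with $z$
in this arc have measure less than $\eps$, and delete these edges. Every orbit of the rotation by
$\tau$ enters the arc within a bounded time, so the remaining components have bounded size. By
Theorem \ref{main}, $X_\tau$ has the $\h$-moment property for every $\h$.

Theorem \ref{sch} gives no information in the second case. A bounded polynomial on $X_\tau$ is
constant on every line. So it is a $\phi$-invariant trigonometric polynomial, and hence a constant.
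Note also that the parameters $\tau$ with the moment property and those without it are both dense
in the circle. Omitting the variable $y$ gives irreducible surfaces with the same behaviour.

\subsection{A forest with a spectral gap}
Let $Z=SO(3)$, let $\gamma_1,\gamma_2,\gamma_3$ be the rotations through the angle $\arccos(-3/5)$
about the coordinate axes, and let
$$E=\{(z,\gamma_iz)\mid z\in Z,\ i=1,2,3\}.$$
Lubotzky, Phillips and Sarnak \cite{LPS} proved that these rotations freely generate a free group,
and that $\Theta=\sum_i(\gamma_i+\gamma_i^{-1})$ has norm at most $2\sqrt5$ on the spherical
harmonics of every positive degree. So every component of the graph is again a $6$-regular tree,
and by the Peter--Weyl theorem $\Theta\succeq-2\sqrt5$ on $L^2(Z)$.

Let $\nu$ be the probability measure on $E$ for which $z$ is Haar distributed and $i$ is uniform.
For a Borel set $S\subseteq Z$, let $\sigma=1$ on $S$ and $\sigma=-1$ elsewhere. Then
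$$6\big(1-2\nu(\partial S)\big)=\langle\Theta\sigma,\sigma\rangle\ge-2\sqrt5,$$
so $\nu(\partial S)<0.88$. Thus $E$ is not a limit of cuts. By Theorem \ref{main}, on the
realization $X$ there is a scalar functional that is non-negative on squares and has no
representing measure.

This cannot be seen on the cylinder $E\times\RR$, which has the moment property by Theorem
\ref{sch}. Nor can it be seen on any finite union of the lines of $X$. The decomposition
$\A=\Lambda\RR[Z]\oplus I$ shows that such a union is the realization of a finite forest.

\subsection{A compact set given by an operator constraint}
In \cite[Section 5]{CZ}, a quadratic module $\T\subseteq\RR[\x]\otimes B(\h)_h$ is called a
preordering if $P_u\T P_u$ is closed under multiplication, where $P_u$ is the projection onto the
span of a unit vector $u$. Let $\T_G$ be the smallest preordering that contains $G$, and let
$K_G=\{a\in\RR^d\mid G(a)\succeq0\}$. If $\dim\h<\infty$ and $K_G$ is compact, then every $L$ with
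$L(\T_G)\succeq0$ has a representing measure on $K_G$, by \cite[Theorem 6(3)]{CZ}. Whether this
holds for $\dim\h=\infty$ is left open there.

\begin{theorem}\label{question}
There are $G\in\RR[x_1,x_2]\otimes B(\ell^2)_h$ with non-empty compact $K_G$ and a linear functional
$L$ with $L(\T_G)\ge0$ that has no representing measure on $K_G$, or even on $\RR^2$.
\end{theorem}

\begin{proof}
Let $G$ be the diagonal operator polynomial with the entries
$$g_n:=\frac{|\x-n|^8-1}{1+|n|^8},\qquad n\in\ZZ^2\setminus\{0\}.$$
As $|n|\to\infty$, the polynomials $g_n$ converge coefficientwise to $1$. So the coefficients of $G$
are bounded operators, and $\mathcal S:=\{g_n\}_n\cup\{1\}$ is compact. Every point of the plane is
at distance less than $1$ from $\ZZ^2$. Hence $K_G$ lies in the unit disc. It is closed and
contains $0$.

Let $T\subseteq\RR[\x]$ be the preordering generated by all $g_n$. Every non-zero product
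$p^2g_{n_1}\cdots g_{n_j}$ has a non-negative leading form, so leading forms cannot cancel in a sum
of such products. Consequently the elements of $T$ of degree at most $2D$ form the convex cone
generated by the compact set
$$\{p^2h_1\cdots h_j\mid0\le4j\le D,\ h_i\in\mathcal S,\ \deg p\le D-4j,\ \|p\|=1\},$$
where $\|p\|$ is the Euclidean norm of the coefficients. For the same reason, the convex hull of
this set does not contain $0$, so the cone is closed. Thus $T$ is closed in the finest locally
convex topology, see \cite[Section 3.6]{Mar}.

The elements of $T$ of degree less than $8$ are sums of squares. So $T$ does not contain Motzkin's
polynomial $f$, which has degree $6$ and is non-negative on $\RR^2$. By separation, there is a
functional $\ell$ with $\ell(T)\ge0$ and $\ell(f)<0$.

Let $\T$ be the set of all $F$ such that $\langle Fv,v\rangle\in T$ for every
$v\in\RR[\x]\otimes\ell^2$. Since $T$ is closed, $\T$ contains $\Id$ and $G$. It is a quadratic
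module with $P_u\T P_u=T\cdot P_u$, so it is a preordering and contains $\T_G$. Therefore
$L(F):=\ell(\langle Fu,u\rangle)$ is non-negative on $\T_G$, while $L(f\Id)<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
O.~Angel, Y.~Spinka, Pairwise optimal coupling of multiple random variables, arXiv:1903.00632.

\bibitem{Bis}
T.~M.~Bisgaard, Positive definite operator sequences, Proc.~Amer.~Math.~Soc.~121 (1994) 1185--1191.

\bibitem{Cim}
J.~Cimpri\v c, Archimedean operator-theoretic Positivstellens\"atze, J.~Funct.~Anal.~260 (2011)
3132--3145.

\bibitem{CZ}
J.~Cimpri\v c, A.~Zalar, Moment problems for operator polynomials, J.~Math.~Anal.~Appl.~401 (2013)
307--316. The numbering refers to arXiv:1209.1492.

\bibitem{CFW}
A.~Connes, J.~Feldman, B.~Weiss, An amenable equivalence relation is generated by a single
transformation, Ergodic Theory Dynam.~Systems 1 (1981) 431--450.

\bibitem{CEEZ}
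R.~E.~Curto, A.~Ech-charyfy, H.~El Azhar, E.~H.~Zerouali, The local operator moment problem on
$\RR$, Complex Anal.~Oper.~Theory 19 (2025), Paper No.~25.

\bibitem{Ele}
G.~Elek, Finite graphs and amenability, J.~Funct.~Anal.~263 (2012) 2593--2614.

\bibitem{GW}
M.~X.~Goemans, D.~P.~Williamson, Improved approximation algorithms for maximum cut and
satisfiability problems using semidefinite programming, J.~ACM 42 (1995) 1115--1145.

\bibitem{HT}
U.~Haagerup, S.~Thorbj\o rnsen, A new application of random matrices:
$\operatorname{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, Ann.~of Math.~162 (2005) 711--775.

\bibitem{LPS}
A.~Lubotzky, R.~Phillips, P.~Sarnak, Hecke operators and distributing points on the sphere I, II,
Comm.~Pure Appl.~Math.~39 (1986) S149--S186 and 40 (1987) 401--420.

\bibitem{Mar}
M.~Marshall, Positive Polynomials and Sums of Squares, American Mathematical Society, Providence,
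2008.

\bibitem{MN}
P.~Mondal, T.~Netzer, How fast do polynomials grow on semialgebraic sets?, J.~Algebra 413 (2014)
320--344.

\bibitem{Pla}
D.~Plaumann, Sums of squares on reducible real curves, Math.~Z.~265 (2010) 777--797.

\bibitem{PS}
V.~Powers, C.~Scheiderer, The moment problem for non-compact semialgebraic sets, Adv.~Geom.~1
(2001) 71--88.

\bibitem{Ros}
M.~Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem, J.~Math.~Anal.~Appl.~23
(1968) 139--147.

\bibitem{Sc03}
C.~Scheiderer, Sums of squares on real algebraic curves, Math.~Z.~245 (2003) 725--760.

\bibitem{Sc05}
C.~Scheiderer, Non-existence of degree bounds for weighted sums of squares representations,
J.~Complexity 21 (2005) 823--844.

\bibitem{SH}
C.~W.~Scherer, C.~W.~J.~Hol, Matrix sum-of-squares relaxations for robust semi-definite programs,
Math.~Program.~107 (2006) 189--211.

\bibitem{S87}
K.~Schm\"udgen, On a generalization of the classical moment problem, J.~Math.~Anal.~Appl.~125
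(1987) 461--470.

\bibitem{S91}
K.~Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, Math.~Ann.~289 (1991)
203--206.

\bibitem{S03}
K.~Schm\"udgen, On the moment problem of closed semi-algebraic sets, J.~Reine Angew.~Math.~558
(2003) 225--234.

\end{thebibliography}
\end{document}
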